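\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\A{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\F{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\lev{\mathrm{lev}}

\title[A representative player for sparse graphs]{A representative player for stochastic games on large sparse graphs}
\author{Claude}
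\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a counterpart of the mean field game for sparse networks. Each player controls the drift of a diffusion and watches the trajectories of her neighbors, but sees nothing else of the network. For graphs converging locally to a unimodular Galton--Watson tree, such as sparse Erd\H{o}s--R\'enyi and random regular graphs, the $n$-player game reduces to a problem for a single representative player. This \emph{local-field game} is a fully observed control problem on a star, coupled with one fixed point equation for the reaction of a neighbor. It has $\epsilon$-equilibria for every $\epsilon>0$, on any time horizon and for general path-dependent costs, without monotonicity or smallness assumptions. These yield approximate Nash equilibria of the large games. Conversely, every approximate Nash equilibrium, symmetric or not, is asymptotically described by one of them. For weak interactions the local-field game has a unique exact equilibrium, and for large degrees it reduces to the mean field game.
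\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Mean field game (MFG) theory \cite{HMC,LL} replaces a game with many players by a control problem for one player and a fixed point condition. The reduction is known to survive on many networks with large degrees \cite{LS,CJR}. On a sparse network it fails, because each player has few neighbors and they react to what she does.

Lacker and Soret \cite{LS} solved a linear-quadratic game on transitive graphs and computed its large-population limits. In their discussion of the sparse regime \cite[Section 2.6]{LS}, they raised two questions:
\begin{enumerate}
\item Is there an intrinsic limit model for games on sparse graphs?
\item Can such a model be low-dimensional, like the MFG, instead of being a game with infinitely many players?
\end{enumerate}
There has been progress on (1). Neuman and Tuschmann \cite{NT1} proved, under a contraction condition, that open-loop equilibria converge to the equilibrium of a game on the local limit graph, and they studied potential games on such graphs in \cite{NT2}. Cirant and Redaelli \cite{CR} bounded the influence of distant players, and Hu, Long and Zhou \cite{HLZ} extended the linear-quadratic analysis. To our knowledge, no representative-player formulation as in (2) has been established for diffusion games on sparse undirected graphs.

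For uncontrolled diffusions, a low-dimensional description is given by the \emph{local equation} of Lacker, Ramanan and Wu \cite{LRW}. It requires each drift to depend only on nearest neighbors. As observed in \cite{LS}, players who see the whole network do not behave in this way, and it is suggested there to restrict the range of the controls. We make that restriction part of the game: a player observes her own trajectory and those of her neighbors, exactly and in real time. As in the static network games of \cite{GGJVY}, she knows her degree but not her position in the graph. Distant players still matter to her, since she draws inferences about them from her neighbors' behavior, and her neighbors do the same with hers.

The purpose of this paper is to answer (1) and (2) for such games, with general nonlinear costs and any time horizon. We show that everything beyond a neighbor is summarized by one functional $\gamma(t,x,y)$, the drift to be expected of a neighbor with path $x$ when one's own path is $y$. The representative player optimizes against $\gamma$, and $\gamma$ must be the drift that her neighbors in turn expect of her. We call this problem the \emph{local-field game}. It has approximate equilibria of any accuracy (Theorem \ref{th:exist}), and these describe exactly the possible limits of approximate Nash equilibria on sparse random graphs (Theorem \ref{th:limit} and Corollary \ref{co:limitset}).

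The reduction combines the local equation with the dynamic cavity method of Kanoria and Montanari \cite{KM}, which was applied to Bayesian learning on trees in \cite{KT}. Its error is controlled by the entropy hierarchy of Lacker, Yeung and Zhou \cite{LYZ}.

The main difficulty is existence. Adjacent players share some observations and not others, and the costs are not jointly continuous in the weak topology that makes the strategy sets compact. Games with only separate continuity can lack even approximate equilibria \cite{ST,Levy}. Overlapping observations can be handled in discrete time \cite{MR}, but a discrete equilibrium need not be approximately optimal in continuous time, where a player can react to a neighbor within a single step. We pass instead to an ultraproduct of discrete equilibria, in the manner of the hypergraph limit theory of Elek and Szegedy \cite{ES}. We show that everything which happens at vanishing time scales amounts to Brownian communication channels and lotteries shared by groups of players. These devices can then be simulated, with small error, in the fine structure of the original paths.

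\section{Main results}

This section defines the $n$-player game and the local-field game and states the results. Proofs are given in later sections.

\subsection{The model setup.}
Fix $T,M>0$ and let $A=[-M,M]$. Let $\cC$ be the space of continuous real paths on $[0,T]$ starting from $0$, and write $x[t]$ for the path $x$ up to time $t$. On any finite power of $\cC$, let $X$ be the canonical process and $\PP$ the Wiener measure, with expectation $\E$. Let $\A_k$ be the set of predictable maps $[0,T]\times\cC^{1+k}\to A$, identified up to $dt\otimes\PP$-null sets. A \emph{list} is a tuple $o=(o_0,\dots,o_k)$ of distinct indices. For $a\in\A_k$ put
\[
\cE_t(a;X_o)=\exp\Big(\int_0^t a(s,X_o)\,dX_{o_0}(s)-\frac12\int_0^t a(s,X_o)^2ds\Big),\qquad \cE=\cE_T .
\]
All SDEs are understood in the weak sense. By Girsanov's theorem their laws are unique, and their densities are products of such factors.

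A player of degree $k$ who uses $a\in\A_k$ pays
\[
c(a)=\int_0^T\ell\big(a(t,x)\big)dt+g_k(x),
\]
where $x=(x_0,\dots,x_k)$ consists of her path and those of her neighbors. Throughout, $\ell:A\to\R$ is convex and continuous. Each $g_k$ is Borel and symmetric in $x_1,\dots,x_k$, and
\[
|g_k(x)|\le C\Big(1+\|x_0\|_\infty^p+\frac1{k\vee1}\sum_{j=1}^k\|x_j\|_\infty^p\Big)
\]
with $C,p$ independent of $k$. In particular, the second moment of $c(a)$ is bounded uniformly over $k$ and over all laws with drifts in $A$.

A \emph{policy} is a sequence $\alpha=(\alpha_k)_{k\ge0}$ with $\alpha_k\in\A_k$. It is \emph{symmetric} if each $\alpha_k$ is symmetric in its last $k$ paths.

Let $G$ be a simple undirected graph with $n$ vertices. The $n$ players choose policies $\bm\alpha=(\alpha^1,\dots,\alpha^n)$. They are then seated on $G$ by a uniformly random bijection. Independently, each vertex $v$ receives a list $N_v$, consisting of $v$ followed by its neighbors in uniformly random order. If player $i$ sits at $v$, then
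\[
dX_v(t)=\alpha^i_{\deg v}(t,X_{N_v})\,dt+dW_v(t),\qquad X_v(0)=0,
\]
with independent Brownian motions $W_v$. Let $J_i^G(\bm\alpha)$ be her expected cost.

\begin{definition}
A profile $\bm\alpha$ is an \emph{$\epsilon$-Nash equilibrium on $G$} if
\[
\frac1n\sum_{i=1}^n\Big(J_i^G(\bm\alpha)-\inf_\beta J_i^G(\beta,\bm\alpha^{-i})\Big)\le\epsilon,
\]
where $(\beta,\bm\alpha^{-i})$ is the profile in which player $i$ switches to the policy $\beta$.
\end{definition}

When all players use the same policy, the $n$ terms are equal and this is the usual notion. This is the case for all equilibria that we construct.

\subsection{The local-field game.}
Let $\rho$ be a law on $\{0,1,2,\dots\}$ with positive mean and finite second moment, and let $\widehat\rho(k)=k\rho(k)/\sum_jj\rho(j)$. For $a\in\A_k$ and $\gamma\in\A_1$, let $P_k^{a,\gamma}$ be the law of the \emph{star system}
\begin{equation}\label{eq:star}
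\begin{aligned}
dX_0(t)&=a(t,X_0,\dots,X_k)\,dt+dW_0(t),\\
dX_j(t)&=\gamma(t,X_j,X_0)\,dt+dW_j(t),\qquad j=1,\dots,k.
\end{aligned}
\end{equation}
For a policy $\alpha$ put
\[
P^{\alpha,\gamma}=\sum_k\rho(k)P_k^{\alpha_k,\gamma},\qquad
\widehat P^{\alpha,\gamma}=\sum_k\widehat\rho(k)P_k^{\alpha_k,\gamma},\qquad
J(\alpha,\gamma)=\sum_k\rho(k)E_k^{\alpha_k,\gamma}[c(\alpha_k)].
\]
Under the two mixtures the degree $k$ is random, and $\alpha(t,X)$ means $\alpha_k(t,X_0,\dots,X_k)$.

\begin{definition}\label{def:LF}
Let $\epsilon\ge0$. A symmetric policy $\alpha$ and a map $\gamma\in\A_1$ form an \emph{$\epsilon$-local-field equilibrium} if $J(\alpha,\gamma)\le\inf_\beta J(\beta,\gamma)+\epsilon$ and
\begin{equation}\label{eq:consistency}
\gamma(t,X_0,X_1)=\widehat E^{\alpha,\gamma}\big[\alpha(t,X)\,\big|\,X_0[t],X_1[t]\big]\qquad\text{a.s., for a.e. }t.
\end{equation}
\end{definition}

For fixed $\gamma$, the player faces a control problem with complete observation, in dimension one plus her degree. Her neighbors respond to her deviations through the last argument of $\gamma$. For fixed $\alpha$, \eqref{eq:star}--\eqref{eq:consistency} is a form of the local equation of \cite{LRW}. It has a unique solution, denoted $\gamma^\alpha$ (Proposition \ref{pr:cavity}).

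\begin{theorem}[Existence]\label{th:exist}
Let $\epsilon>0$.
\begin{enumerate}
\item On every finite graph there is an $\epsilon$-Nash equilibrium of the form $(\alpha,\dots,\alpha)$.
\item For every $\rho$ there is an $\epsilon$-local-field equilibrium.
\end{enumerate}
\end{theorem}

\subsection{Asymptotic regimes.}
The unimodular Galton--Watson tree $\cT$ has a root whose degree has law $\rho$. Its other vertices have independent degrees with law $\widehat\rho$. Graphs $G_n$ with $n$ vertices \emph{converge locally} to $\cT$ if, for each $r$, the ball of radius $r$ around a uniform vertex converges in law to the ball $B_r$ around the root of $\cT$.

To a profile $\bm\alpha$ we associate a symmetric policy $\bar\alpha$. Let $\alpha_k^{i,\sigma}$ be $\alpha^i_k$ with its last $k$ paths permuted by $\sigma$, and set
\begin{equation}\label{eq:average}
\bar\alpha_k(t)=\frac{\sum_{i,\sigma}\cE_t(\alpha_k^{i,\sigma})\,\alpha_k^{i,\sigma}(t)}{\sum_{i,\sigma}\cE_t(\alpha_k^{i,\sigma})}.
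\end{equation}
If all players use the same symmetric policy, then $\bar\alpha$ is that policy. Let $\cS$ be the Polish space obtained from $\bigsqcup_k\cC^{1+k}$ by forgetting the order of the last $k$ paths. The empirical measure of the neighborhoods is the random measure $m_n=\frac1n\sum_v\delta_{X_{N_v}}$ on $\cS$.

\begin{theorem}[Reduction to a representative player]\label{th:limit}
Suppose $G_n$ converges locally to $\cT$. There are numbers $\delta_n\to0$ such that the following hold for every profile $\bm\alpha$ on $G_n$, with $\gamma=\gamma^{\bar\alpha}$.
\begin{enumerate}
\item For every player $i$ and policy $\beta$, we have $|J_i^{G_n}(\beta,\bm\alpha^{-i})-J(\beta,\gamma)|\le\delta_n$.
\item If $\bm\alpha$ is an $\epsilon$-Nash equilibrium, then $(\bar\alpha,\gamma)$ is an $(\epsilon+2\delta_n)$-local-field equilibrium. Conversely, if $(\alpha,\gamma^\alpha)$ is an $\epsilon$-local-field equilibrium, then $(\alpha,\dots,\alpha)$ is an $(\epsilon+2\delta_n)$-Nash equilibrium.
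\item For every Borel $f:\cS\to[-1,1]$, the second moment of $\int f\,dm_n-\int f\,dP^{\bar\alpha,\gamma}$ is at most $\delta_n$.
\end{enumerate}
\end{theorem}

Using closure in the weak topology of probability measures on $\cS$, define
\[
\cL=\bigcap_{\epsilon>0}\overline{\{P^{\alpha,\gamma}:(\alpha,\gamma)\text{ is an $\epsilon$-local-field equilibrium}\}}.
\]

\begin{corollary}[The set of limits]\label{co:limitset}
The set $\cL$ is nonempty and compact. Suppose $G_n$ converges locally to $\cT$. Under any $\epsilon_n$-Nash equilibria with $\epsilon_n\to0$, the distance from $m_n$ to $\cL$ tends to zero in probability. Every element of $\cL$ is the limit in probability of $m_n$ under some such sequence.
\end{corollary}

\subsubsection{Weak interactions.}
When the costs $g_k$ are small, the set $\cL$ is a single point.

\begin{theorem}[Uniqueness]\label{th:unique}
Suppose $\rho$ is supported on $\{0,\dots,d\}$ and $\ell(a)-a^2/2$ is convex. There is $\kappa=\kappa(d,M,T)>0$ with the following property. If $|g_k|\le\kappa$ for all $k$, then there is a $0$-local-field equilibrium $(\alpha,\gamma)$. It is unique, apart from the $\alpha_k$ with $\rho(k)=0$, and $\cL=\{P^{\alpha,\gamma}\}$.
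\end{theorem}

\subsubsection{Large degrees.}
Let $F(x,\mu)$ be a bounded continuous function of a path and a law on $\cC$. A law $\mu$ is a \emph{mean field equilibrium} if it is the law of the state under a control $a\in\A_0$ that minimizes the expectation of $\int_0^T\ell(a)dt+F(X,\mu)$.

\begin{proposition}[Recovery of the mean field game]\label{pr:MFG}
For each $d$, take $\rho$ concentrated at $d$ and $g_d(x)=F(x_0,\frac1d\sum_{j=1}^d\delta_{x_j})$. Let $\mu_d$ be the law of $X_0$ in an $\epsilon_d$-local-field equilibrium, where $\epsilon_d\to0$. Then $(\mu_d)$ is tight, and each limit point is a mean field equilibrium. Every mean field equilibrium arises in this way.
\end{proposition}

\subsection{Examples.}
The flocking costs of \cite{LS}, namely $\ell(a)=a^2/2$ and $g_k$ proportional to $|x_0(T)-\frac1k\sum_jx_j(T)|^2$, satisfy our standing assumptions. For the local convergence statements below, see \cite{vdH}. They hold in probability, so Theorem \ref{th:limit} applies to the realized graph, with $\delta_n\to0$ in probability.

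\subsubsection{Erd\H{o}s--R\'enyi graphs and the configuration model.}
For $G(n,\lambda/n)$, the law $\rho$ is Poisson$(\lambda)$, and $\widehat\rho$ is the law of one plus a Poisson$(\lambda)$ variable. Every $\rho$ arises from an erased configuration model.

\subsubsection{Regular graphs.}
For random $d$-regular graphs, and for cycles when $d=2$, the local-field game is a single control problem in dimension $d+1$. Here a local-field equilibrium is also approximately optimal for players who know the graph and their seats. At any vertex whose ball of radius $r$ is a tree, Lemma \ref{le:locality} and Proposition \ref{pr:cavity} bound the gain from deviating by $\epsilon+C^r/(r!)^{1/4}$.

\subsection{Comments on the assumptions.}
Three limitations should be kept in mind. First, the results concern local information. They do not give a low-dimensional description of the full-information equilibrium of \cite{LS}. Second, the controls are bounded. The bound $M$ is arbitrary, but the existence proof uses the fact that a player has little influence over a very short interval. Third, outside the setting of Theorem \ref{th:unique} we do not know whether $\epsilon=0$ is attained in Theorem \ref{th:exist}. Corollary \ref{co:limitset} does not require this.

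\medskip
\noindent\textbf{Organization of the rest of the paper.} Section \ref{se:local} studies the equation \eqref{eq:consistency}, and Section \ref{se:limit} proves Theorem \ref{th:limit}. Section \ref{se:exist}, the longest, proves Theorem \ref{th:exist}. Section \ref{se:regimes} contains the remaining proofs.

\section{Analysis of the local equation}\label{se:local}

We use two standard facts about systems with bounded drifts $b_u$. First, a subfamily $X_S$ has drifts $\widehat b_u(t)=E[b_u(t)\,|\,X_S[t]]$ in its own filtration. Second, the relative entropy between the laws of $X_S[t]$ in two such systems is
\begin{equation}\label{eq:entropy}
H_t(S)=\frac12\sum_{u\in S}\int_0^tE\big|\widehat b_u(s)-\widehat b'_u(s)\big|^2ds,
\end{equation}
where $E$ refers to the first system. Define $q_r>0$ by
\[
q_r^2=M^2T\Big(\frac{(M^2T)^r}{r!}+\frac{(M^2T)^{r-1}}{(r-1)!}\Big).
\]
This sequence decays faster than any exponential. The next proof follows the method of \cite{LYZ}.

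\begin{lemma}\label{le:locality}
Let $r\ge2$, and let $B$ be the set of vertices within distance $r$ of a set of roots in a finite graph. Suppose $B$ induces a forest with one root in each component. Consider two systems with drifts in $A$, indexed by sets containing $B$. Suppose each vertex $u$ of depth less than $r$ has the same drift in both, and that this drift is a functional of $X_{N_u}$. Then the two laws of the paths of depth at most one differ by at most $q_r|B|$ in total variation.
\end{lemma}

\begin{proof}
Consider sets $S\subset B$ that contain the roots and the parent of each of their other elements. By \eqref{eq:entropy}, $H_t(S)\le\Lambda:=2M^2T|B|$.

Suppose $S$ has no vertex of depth $r$, and let $u\in S$. Then $\widehat b_u(t)$ and $\widehat b'_u(t)$ are integrals of the same function against the two conditional laws of $X_{S\cup N_u}[t]$ given $X_S[t]$. Pinsker's inequality and the chain rule give
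\begin{equation}\label{eq:hierarchy}
\frac{d}{dt}H_t(S)\le M^2\sum_{u\in S}\big(H_t(S\cup N_u)-H_t(S)\big).
\end{equation}
Let $w$ have depth $j$, and let $n_w$ be the number of vertices of depth $r$ in the subtree rooted at $w$. Put
\[
h_w(t)=\Lambda n_w\frac{(M^2t)^{r-j}}{(r-j)!},\qquad F_t(S)=\sum_{w\in S}h_w(t).
\]
The derivative of $h_u$ is $M^2$ times the sum of $h_w$ over the children of $u$. Since $N_u\setminus S$ consists of children of $u$, the function $F$ satisfies the reverse of \eqref{eq:hierarchy}. Also $F_t(S)\ge\Lambda$ if $S$ contains a vertex of depth $r$. Downward induction on $S$ and Gronwall's lemma give $H\le F$. For the set of vertices of depth at most one, $F_T\le2q_r^2|B|^2$. Apply Pinsker's inequality once more.
\end{proof}

Fix a symmetric policy $\alpha$. For $\gamma\in\A_1$, let $\Phi\gamma\in\A_1$ be the right-hand side of \eqref{eq:consistency}. Under $\widehat P^{\alpha,\gamma}$, the pair $(X_0,X_1)$ has drifts $\Phi\gamma(t,X_0,X_1)$ and $\gamma(t,X_1,X_0)$ in its own filtration. Compute its density in two ways and cancel $\cE(\gamma;X_1,X_0)$. This gives the \emph{cavity identity}
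\begin{equation}\label{eq:cavity}
\cE(\Phi\gamma;X_0,X_1)=\sum_k\widehat\rho(k)\,\E\Big[\cE(\alpha_k;X_0,\dots,X_k)\prod_{j=2}^k\cE(\gamma;X_j,X_0)\,\Big|\,X_0,X_1\Big].
\end{equation}

\begin{proposition}\label{pr:cavity}
The map $\Phi$ has a unique fixed point $\gamma^\alpha$.

On the ball $B_r$ of $\cT$, with $r\ge2$, let the root use a policy $\beta$. Let each vertex $u$ of depth $r$ have drift $\gamma_0(t,X_u,X_{\mathrm{parent}(u)})$, where $\gamma_0\in\A_1$, and let all other vertices use $\alpha$. Averaged over the tree, the star of the root then has law $P^{\beta,\Phi^{r-1}\gamma_0}$. This law is within $C^rq_r$ of $P^{\beta,\gamma^\alpha}$ in total variation, where $C$ depends only on $\rho$.
\end{proposition}

\begin{proof}
The density of the system on $B_r$ is a product of one factor per vertex. Integrate out one generation at a time, starting from depth $r$, and use \eqref{eq:cavity} and the independence of the subtrees. This identifies the law of the star.

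The expected size of $B_r$ is at most $C^r$. The same holds if the root is given degree one. In that case, and with $\beta=0$, the star has density $\cE(\Phi^{r-1}\gamma_0;X_1,X_0)$. Lemma \ref{le:locality}, applied conditionally on the tree, therefore gives
\begin{equation}\label{eq:cauchy}
\big\|\cE(\Phi^{r-1}\gamma_0)-\cE(\Phi^{r'-1}\gamma_0')\big\|_{L^1(\PP)}\le2C^rq_r
\end{equation}
for all $r'\ge r$ and all $\gamma_0,\gamma_0'$.

The set $\{\cE(a):a\in\A_k\}$ is bounded in every $L^p$, $p<\infty$. It consists of the terminal values of the martingales $D=1+\int m\,dX_0$ with $|m|\le MD$. Hence it is convex, and closed in $L^2$ and in $L^1$. The right-hand side of \eqref{eq:cavity} is $L^1$-continuous in $\cE(\gamma)$, because each conditional expectation is continuous and has norm one. So \eqref{eq:cauchy} shows that the iterates converge to a fixed point, and that it is unique. The last claim follows from Lemma \ref{le:locality} by comparing $\gamma_0$ with $\gamma^\alpha$.
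\end{proof}

\section{Large graphs: Proof of Theorem \ref{th:limit}}\label{se:limit}

By It\^o's formula, \eqref{eq:average} implies
\begin{equation}\label{eq:avgdensity}
\cE_t(\bar\alpha_k)=\frac1{n\,k!}\sum_{i,\sigma}\cE_t(\alpha_k^{i,\sigma}).
\end{equation}
The expected running cost of $a$ at time $t$ in \eqref{eq:star} is $\E[\cE_t(a)\ell(a(t))\prod_j\cE_t(\gamma;X_j,X_0)]$. Jensen's inequality and the symmetry of the star therefore give
\begin{equation}\label{eq:jensen}
J(\bar\alpha,\gamma)\le\frac1n\sum_iJ(\alpha^i,\gamma).
\end{equation}

\subsection{The cost of a deviation: Proof of (1).}
Fix $r\ge2$ and $K\ge1$. The seat of player $i$ is uniform. Couple the ball of radius $r$ around it with $B_r$, so that the two are isomorphic except with probability $o(1)$. Discard that exceptional event and the event $|B_r|>K$.

Condition on the seating and the lists. Delete the vertices outside the ball and set the drifts at depth $r$ to zero. By Lemma \ref{le:locality}, this changes the law of the star of player $i$ by at most $C^rq_r$ on average.

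The other occupants of the ball are drawn without replacement from the other $n-1$ players. Replacing them by independent uniform draws from all $n$ players costs at most $K^2/n$ in total variation. The density is a product over vertices. By \eqref{eq:avgdensity}, averaging over these independent occupants and their lists replaces each of their policies by $\bar\alpha$.

We have arrived at the system of Proposition \ref{pr:cavity} with $\gamma_0=0$. The law of the star of player $i$ is thus within
\[
o(1)+2\Pr(|B_r|>K)+K^2/n+2C^rq_r
\]
of $P^{\beta,\gamma}$ in total variation. This bound does not depend on $i$, $\beta$ or $\bm\alpha$. It vanishes as $n\to\infty$, then $K\to\infty$, then $r\to\infty$. The cost is a function of the star with uniformly bounded second moment, so (1) follows.

\subsection{Equilibria: Proof of (2).}
If $\bm\alpha$ is an $\epsilon$-Nash equilibrium, then (1) gives
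\[
\frac1n\sum_iJ(\alpha^i,\gamma)\le\inf_\beta J(\beta,\gamma)+\epsilon+2\delta_n.
\]
Now use \eqref{eq:jensen}. The converse is (1) for the profile $(\alpha,\dots,\alpha)$.

\subsection{The empirical measure: Proof of (3).}
Let $v,v'$ be independent uniform vertices. Ball sizes are tight, so their distance exceeds $2r+1$ with probability tending to one. Their balls of radius $r$ can be coupled with two independent copies of $B_r$. Repeat the proof of (1) with the two roots $v,v'$, now averaging also over the occupants and lists of the roots. This shows that the law of $(X_{N_v},X_{N_{v'}})$ on $\cS^2$ is within $o(1)$ of $P^{\bar\alpha,\gamma}\otimes P^{\bar\alpha,\gamma}$ in total variation, uniformly in $\bm\alpha$. Expand the square in (3), and enlarge $\delta_n$ if necessary. \qed

\section{Equilibria on finite graphs: Proof of Theorem \ref{th:exist}}\label{se:exist}

Part (2) follows from part (1) and Theorem \ref{th:limit}(2), applied to any graph sequence converging locally to $\cT$. We prove part (1) for a graph with vertex set $I=\{0,\dots,n-1\}$. Constants may now depend on the graph. A list is identified with its set of entries when convenient.

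\subsection{Reductions.}
Suppose one player uses $\beta$ and all others use $\alpha$. For each seat of degree $k$ and each choice of lists, relabel the vertices so that her list is $\bm k=(0,\dots,k)$. Her cost becomes $\sum_{k<n}J_k(\beta_k,\alpha)$, where
\begin{equation}\label{eq:Jk}
J_k(b,\alpha)=\E\big[\cE(b;X_{\bm k})\,R\,c(b)\big],\qquad R=\sum_{\iota}p_\iota\prod_{v\ne0}\cE\big(\alpha;X_{o(\iota,v)}\big).
\end{equation}
The sum is finite, the weights $p_\iota\ge0$ add up to at most one, and $o(\iota,v)$ is a list starting with $v$. These data depend on $k$. We write $R_t$ for the same expression with $\cE_t$ in place of $\cE$. The formula also makes sense when $\alpha$ is replaced by a family $(a_o)$ of drifts, one for each list.

It suffices to find $\alpha$ such that each $\alpha_k$ nearly minimizes $J_k(\cdot,\alpha)$. The densities are bounded in $L^2$, and $g_k\in L^2(\PP)$. We may thus assume that $g_k$ is a bounded continuous function of finitely many values of the paths.

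Let $D,D'$ be the densities for two vectors $a,a'$ of drifts in $A$. The martingale isometry, Gronwall's lemma and the bound on fourth moments give
\begin{equation}\label{eq:continuity}
\E|D-D'|^2\le C\,\E\int_0^T(D'_t)^2|a-a'|^2dt\le C\|a-a'\|_{L^2}.
\end{equation}
So the costs are uniformly continuous functions of the drifts in $L^2$. The same computation applies to the discrete and relaxed games below, with constants independent of the discretization.

\subsection{A discrete game and its limit.}
Let $h=T/N$, with $M\sqrt h<1$. The finite probability space $\Omega_N$ carries the following independent variables, called \emph{blocks}, for each \emph{round} $s=1,\dots,N$:
\begin{itemize}
\item a fair sign $\xi_{v,s}$ for each $v\in I$, whose \emph{level} is $\{v\}$;
\item an auxiliary variable $\zeta_{v,S,s}$, uniform on $\{1/N,\dots,1\}$, for each $v\in S\subset I$, whose level is $S$.
\end{itemize}
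A discrete strategy $a(s)\in A$ for the list $\bm k$ is a function of the signs of $0,\dots,k$ in the rounds before $s$. It is applied to other lists by relabeling. Define $J_k^N$ by \eqref{eq:Jk}, with $X_v(t)=\sqrt h\sum_{s\le t/h}\xi_{v,s}$, with time integrals replaced by sums, and with $\cE$ replaced by $\prod_s(1+\sqrt h\,a(s)\xi_{o_0,s})$.

Identify a strategy for $\bm k$ with its density process. These processes satisfy
\[
D_0=1,\qquad D_s-D_{s-1}=\sqrt h\,m_s\xi_{0,s},\qquad |m_s|\le MD_{s-1},
\]
with $m$ predictable. They form a compact convex set. The cost $J_k^N$ is jointly continuous. It is convex in the deviator's density, because the running cost is a nonnegative combination of terms $D_{s-1}\ell(m_s/D_{s-1})$. Kakutani's theorem gives a policy $\alpha^N$ with
\begin{equation}\label{eq:discreteNash}
J_k^N(\alpha^N_k,\alpha^N)\le J_k^N(b,\alpha^N)\qquad\text{for all }k\text{ and }b.
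\end{equation}
This remains true if $b$ also depends on the auxiliary variables, as we see by conditioning on them.

From now on, limits in $N$ are taken along a fixed nonprincipal ultrafilter. Let $\Omega$ and $\widehat\Omega$ be the ultraproducts of the spaces $\Omega_N$ and $\{1,\dots,N\}\times\Omega_N$, with their Loeb measures. Here $s$ is uniform. We recall the facts that we need \cite[Section 2]{ES}. Given an algebra of sets for each $N$, the limits of uniformly bounded sequences of measurable functions are exactly, up to null sets, the bounded functions measurable for a certain $\sigma$-field of the ultraproduct. Such a sequence is called a \emph{lifting} of its limit. Expectations commute with these limits. We write $\E$ for expectation on all of these spaces. The use of such spaces to construct Brownian motion goes back to \cite{And}.

For $S\subset I$ we obtain in this way two kinds of $\sigma$-fields:
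\begin{itemize}
\item $\F_t^S$ on $\Omega$, from the blocks of level contained in $S$ and round at most $t/h$;
\item $\cP^S$ on $\widehat\Omega$, from the functions $f(s,\omega)$ such that $f(s,\cdot)$ depends only on blocks of level contained in $S$ and round less than $s$.
\end{itemize}
Let $\tau=\lim sh$, which is uniform on $[0,T]$. Let $\cQ^S\subset\cP^S$ be generated by the functions $f1_{\{\tau>t\}}$ with $f$ bounded and $\F_t^S$-measurable. Thus $\cQ^S$ describes ordinary predictable processes, whereas $\cP^S$ also describes oscillations from round to round. A superscript $\circ$ denotes the same objects built from the signs alone. For each list $o$, the limit $\alpha_o$ of $\alpha^N$ applied to $o$ is $\cP^{o,\circ}$-measurable.

For $v\in S$ and $t<t'$, define
\begin{align*}
\cN_{v,S}&=\cQ^I\vee\bigvee_{v\in S',\,S'\not\supset S}\cP^{S'},&
\cB_{v,S}&=\cQ^{S,\circ}\vee\bigvee_{v\in S'\subsetneq S}\cP^{S',\circ},\\
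\cN^S_{t,t'}&=\F_t^I\vee\bigvee_{S'\not\supset S}\F_{t'}^{S'},&
\cB^S_{t,t'}&=\F_t^S\vee\bigvee_{S'\subsetneq S}\F_{t'}^{S'}.
\end{align*}
The next lemma is a filtered version of an independence property from \cite{ES}.

\begin{lemma}\label{le:CI}
The $\sigma$-fields $\cP^{S,\circ}$ and $\cN_{v,S}$ are conditionally independent given $\cB_{v,S}$. The $\sigma$-fields $\F^S_{t'}$ and $\cN^S_{t,t'}$ are conditionally independent given $\cB^S_{t,t'}$.
\end{lemma}

\begin{proof}
Let $f$ be bounded and $\cP^{S,\circ}$-measurable, with $\E[f\,|\,\cB_{v,S}]=0$. We must show that $\E[f\psi]=0$ when $\psi$ is a product of a generator of $\cQ^I$ and of bounded functions measurable for the $\cP^{S'}$ that appear in $\cN_{v,S}$.

Lift all factors. For each $N$, freeze all blocks other than the signs of $S$, at values that maximize the absolute value of the conditional expectation of $f^N\psi^N$. This leaves $f^N$ unchanged. The factors of $\psi^N$ become liftings of functions measurable for $\cQ^{S,\circ}$ and $\cP^{S\cap S',\circ}$. Their product $\widetilde\psi$ is $\cB_{v,S}$-measurable, so $|\E[f\psi]|\le|\E[f\widetilde\psi]|=0$.

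The second claim is proved in the same way, by freezing the blocks whose level is not contained in $S$.
\end{proof}

We combine this with the \emph{quantile transform}. Let $\cB\subset\cN$ be $\sigma$-fields, and let $\eta$ be a real variable conditionally independent of $\cN$ given $\cB$. Let $F$ be its conditional distribution function given $\cB$, and let $\zeta$ be uniform and independent of $\sigma(\eta)\vee\cN$. Then
\begin{equation}\label{eq:quantile}
u=(1-\zeta)F(\eta-)+\zeta F(\eta)
\end{equation}
is uniform and independent of $\cN$, and $\eta=F^{-1}(u)$ a.s. If $\cB$ is a finite join of $\sigma$-fields, then $F$ is determined by countably many variables from each of them.

Our choices must be made in the same way for all players. Permutations of $I$ act on the blocks, and hence on $\Omega$ and $\widehat\Omega$, preserving the measures. Let $\prec$ range over the total orders on $I$. A family of objects $Z_S^\prec$ is \emph{covariant} if $Z_S^\prec$ depends only on the restriction of $\prec$ to $S$, and each permutation $\pi$ maps $Z_S^\prec$ to $Z_{\pi S}^{\pi\prec}$. We use the same term for families indexed by pairs $v\in S$ or by lists.

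A permutation that fixes $S$ pointwise fixes all blocks of level contained in $S$. So any choice of an object built from those blocks can be made covariantly. One chooses it for a single ordered set (or pair, or list) in each isomorphism class, and transports it by the order-preserving bijections.

\subsection{Marks.}
We first express the rapid oscillations of $\alpha_o$ through independent uniform variables, each known to a specified group of players.

\begin{lemma}\label{le:marks}
There is a covariant family of uniform variables $u^\prec_{v,S}$ on $\widehat\Omega$, for $v\in S\subset I$, such that $u^\prec_{v,S}$ is $\cP^S$-measurable and independent of $\cN_{v,S}$. For each $\prec$ and each list $o$ starting with $v$, the function $\alpha_o$ is measurable for $\cQ^o\vee\sigma(u^\prec_{v,S}:v\in S\subset o)$.
\end{lemma}

\begin{proof}
We maintain countably generated $\sigma$-fields $\cG_{v,S}\subset\cP^{S,\circ}$ such that each permutation $\pi$ maps $\cG_{v,S}$ to $\cG_{\pi v,\pi S}$. Initially, $\cG_{v,S}$ is generated by the $\alpha_o$ whose list starts with $v$ and has $S$ as its set of entries. We treat the sizes $|S|=n,\dots,1$ in turn.

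At a given size, choose covariantly a real generator $\eta^\prec_{v,S}$ of $\cG_{v,S}$. Apply \eqref{eq:quantile} with $\cB_{v,S}\subset\cN_{v,S}$ and $\zeta=\lim\zeta_{v,S,s-1}$. Lemma \ref{le:CI} gives the conditional independence. The variable $\zeta$ is independent of $\cP^{S,\circ}\vee\cN_{v,S}$, because the generators of that $\sigma$-field have liftings which do not use the block $\zeta_{v,S,s-1}$ at round $s$. This defines $u^\prec_{v,S}$.

Now $\eta^\prec_{v,S}$ is a function of $u^\prec_{v,S}$, of variables from $\cQ^{S,\circ}$, and of countably many variables from each $\cP^{S',\circ}$ with $v\in S'\subsetneq S$. Add the latter to $\cG_{v,S'}$, for every $\prec$, and add their images under permutations to the corresponding $\sigma$-fields. Then pass to the next size. The last assertion follows by induction on $|S|$.
\end{proof}

We often omit $\prec$ from now on. Record the first $m$ binary digits of each $u_{v,S}$ as signs. They form the \emph{mark} $e_v$ of $v$, a vector of bits indexed by the pairs $(S,i)$ with $v\in S$ and $i\le m$. The bit $(S,i)$ has level $S$. For a set $B$ of such pairs, let $\chi_B(e)$ be the product of the corresponding bits of $e$, and put
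\[
\lev(v,B)=\{v\}\cup\bigcup_{(S,i)\in B}S.
\]
For $B\neq\emptyset$ and $w\in\lev(v,B)\setminus\{v\}$ we have
\begin{equation}\label{eq:orth}
\E[\chi_B(e_v)\,|\,\cQ^I]=0,\qquad \E\big[\chi_B(e_v)\,\big|\,\cQ^I\vee\cP^{I\setminus\{w\}}\big]=0,
\end{equation}
where the first identity does not require such a $w$ to exist. To see the second, choose a maximal set $S$ among the levels in $B$ that contain $w$. The bits in $B$ of other levels are $\cN_{v,S}$-measurable, and so is the conditioning $\sigma$-field. The product of the bits of level $S$ is a centered function of $u_{v,S}$. For the first identity, choose any maximal level.

By Lemma \ref{le:marks}, we can choose $m$ and a uniform grid $0=t_0<\dots<t_L=T$ so that every $\alpha_o$ is as close as we wish in $L^2(\widehat\Omega)$ to a function
\begin{equation}\label{eq:simple}
\alpha_o^\prec=\sum_{j<L}1_{(t_j,t_{j+1}]}(\tau)\,\varphi^\prec_{o,j}(e_{o_0}).
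\end{equation}
Here $\varphi^\prec_{o,j}(e)$ is $A$-valued and $\F^o_{t_j}$-measurable, and it depends only on the bits of $e$ of level contained in $o$. We choose these functions covariantly. Their accuracy is fixed in Proposition \ref{pr:relaxed}.

\subsection{Channels.}
Lift the bits covariantly to sign-valued functions $e_v^N(s)$, each at its own level. Define the \emph{channels}
\[
W_{v,B}(t)=\lim_N\sqrt h\sum_{s\le t/h}\chi_B\big(e_v^N(s)\big)\xi_{v,s}.
\]
The sums are bounded in $L^2$, so the limits are finite a.s. The variable $W_{v,B}(t)$ is $\F_t^{\lev(v,B)}$-measurable, and $W_{v,\emptyset}$ is the state of $v$. The next lemma is the main point of the proof.

\begin{lemma}\label{le:channels}
Up to modification, the channels are independent standard Brownian motions. For each nonempty $S$ and $t<t'$, the increments on $[t,t']$ of the channels of level exactly $S$ are jointly independent of $\cN^S_{t,t'}$.
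\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $y^N(s)$ be uniformly bounded and predictable, and put $\Sigma^N(t)=h\sum_{s\le t/h}y^N(s)$. Suppose that
\[
\E\big[f^N(\Sigma^N(s_2)-\Sigma^N(s_1))\big]\to0
\]
for all times $s_1<s_2$ and all uniformly bounded $f^N$ depending on the rounds up to $s_1/h$. Then $\Sigma^N(t)\to0$ in $L^2$. Indeed, expand its square along a partition of $[0,t]$. The cross terms tend to zero, and the diagonal terms are of the order of the mesh.

By \eqref{eq:orth}, this gives
\begin{equation}\label{eq:LLN}
h\sum_{s\le t/h}\chi_B(e_v^N(s))\to0\quad\text{in }L^2,\qquad B\ne\emptyset.
\end{equation}
Since $\chi_B\chi_{B'}=\chi_{B\triangle B'}$, the predictable brackets of the discrete channels converge to those of independent Brownian motions. Their jumps have size $\sqrt h$. The martingale central limit theorem proves the first claim.

\textbf{Step 2.} Let $\Psi$ be a bounded continuous function of finitely many of the increments in the statement, with mean zero. Let $\Psi^N$ be the same function of the discrete channels. Put $S^*=S\cup\{*\}$. It suffices to prove that
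\[
\E\Big[\Psi\prod_{w\in S^*}f_w\Big]=0,
\]
where $f_*$ is $\F_t^I$-measurable, $f_w$ is $\F_{t'}^{I\setminus\{w\}}$-measurable for $w\in S$, and all are bounded by one.

Say that a block \emph{involves} $w\in S$ if its level contains $w$, and that it involves $*$ if its round exceeds $t/h$. Each $f_w$ has a lifting that uses no block involving $w$. For $\sigma\in\{0,1\}^{S^*}$, let $\omega^\sigma$ be a copy of the whole family of blocks. A block is shared by $\omega^\sigma$ and $\omega^{\sigma'}$ exactly when $\sigma$ and $\sigma'$ agree at every index that it involves, and distinct copies are independent. Then
\begin{equation}\label{eq:box}
\Big|\E\Big[\Psi^N\prod_{w\in S^*}f_w^N\Big]\Big|^{2^{|S^*|}}\le\E\prod_\sigma\Psi^N(\omega^\sigma).
\end{equation}
This is the box-norm inequality \cite{Gow}. To obtain it, take each $w\in S^*$ in turn, condition on all copies of the blocks not involving $w$, and apply the Cauchy--Schwarz inequality. This removes the copies of $f^N_w$ and duplicates the blocks involving $w$.

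\textbf{Step 3.} On $[t,t']$, the copies of the discrete channels of level $S$ are martingales in their joint filtration. Consider the copies indexed by $(\sigma,v,B)$ and $(\sigma',v',B')$, with $\sigma\ne\sigma'$. Their predictable bracket vanishes unless they use the same signs. That requires $v=v'$, and that $\sigma,\sigma'$ agree at $v$ and at $*$. In that case they differ at some $w\in S\setminus\{v\}$, and the bracket is
\[
h\sum_s\chi_B\big(e_v^N(s,\omega^\sigma)\big)\,\chi_{B'}\big(e_v^N(s,\omega^{\sigma'})\big).
\]
To apply Step 1, freeze all variables not belonging to $\omega^\sigma$ at their worst values, as in Lemma \ref{le:CI}. The two copies share no block involving $w$, so the second factor becomes a lifting of a $\cP^{I\setminus\{w\}}$-measurable function. The test function becomes a lifting of an $\F^I_{s_1}$-measurable one. Since $w\in\lev(v,B)$, the second identity in \eqref{eq:orth} applies, and the bracket tends to zero.

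By the central limit theorem, the copies for different $\sigma$ are asymptotically independent. The right-hand side of \eqref{eq:box} therefore tends to a power of $\E\Psi=0$.
\end{proof}

\subsection{Lotteries and the relaxed game.}
Enlarge $\Omega$ by independent uniform variables $\zeta'_{S,j}$, for nonempty $S\subset I$ and $1\le j<L$. Permutations act on them through $S$.

\begin{lemma}\label{le:lotteries}
There is a covariant family of uniform variables $U^\prec_{S,j}$, measurable for $\F^S_{t_j}\vee\sigma(\zeta'_{S,j})$, with the following properties for each $\prec$. These variables and the channels are mutually independent. Each $\varphi^\prec_{o,j}(e)$ is a Borel function of the $W_{v,B}[t_j]$ with $\lev(v,B)\subset o$ and the $U_{S,j'}$ with $S\subset o$ and $j'\le j$.
\end{lemma}

\begin{proof}
We argue as in Lemma \ref{le:marks}. Initially, let $\cG_{S,j}\subset\F^S_{t_j}$ be generated by the $\varphi^\prec_{o,j}(e)$, over all $\prec$, all $e$, and all lists $o$ with set of entries $S$. Treat the pairs $(S,j)$ in decreasing order of $j$, and for each $j$ in decreasing order of $|S|$.

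Let $\mathcal W$ be generated by the increments on $[t_{j-1},t_j]$ of the channels of level $S$. Apply \eqref{eq:quantile} to a covariantly chosen generator of $\cG_{S,j}$, with $\zeta=\zeta'_{S,j}$ and
\[
\cB=\cB^S_{t_{j-1},t_j}\vee\mathcal W,\qquad
\cN=\cN^S_{t_{j-1},t_j}\vee\mathcal W\vee\sigma\big(\zeta'_{S',j'}:(S',j')\ne(S,j)\big).
\]
The conditional independence follows from Lemma \ref{le:CI}, since $\mathcal W\subset\F^S_{t_j}$. This defines $U_{S,j}$. Add the countably many variables needed from $\F^S_{t_{j-1}}$ and from the $\F^{S'}_{t_j}$, $S'\subsetneq S$, to the corresponding $\sigma$-fields $\cG$. Do this for all $\prec$, and include all images under permutations. The procedure ends because $\F_0^I$ is trivial, and it gives the stated representation.

The variable $U_{S,j}$ is independent of $\cN$, and Lemma \ref{le:channels} applies to $\mathcal W$. Hence $U_{S,j}$ and $\mathcal W$ are independent of each other. They are also jointly independent of all the variables and increments attached to pairs $(S',j')$ with $j'<j$, or with $j'=j$ and $S'\not\supset S$. Ordering the pairs by $j$ and then by $|S|$ gives mutual independence.
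\end{proof}

We can now describe the limit without ultraproducts. Let $Y=(W,U)$ consist of independent Brownian motions $W_{v,B}$ and uniform \emph{lotteries} $U_{S,j}$, where $U_{S,j}$ has level $S$ and is revealed at time $t_j$. Let $Y_o$ be the part of $Y$ of level contained in $o$. A \emph{relaxed strategy} for $o$ is an $A$-valued process $a(t,e)$, predictable for $Y_o$, which depends only on the bits of the mark $e$ of $o_0$ of level contained in $o$. Write $\langle\cdot\rangle$ for the uniform average over $e$. Define $J^{\rm rel}_k$ by \eqref{eq:Jk}, with $X_v=W_{v,\emptyset}$, with running cost $\int\langle\ell(a)\rangle dt$, and with $\cE(a)$ replaced by
\begin{equation}\label{eq:reldensity}
\exp\Big(\sum_B\int_0^T\langle a\chi_B\rangle\,dW_{o_0,B}-\frac12\int_0^T\langle a^2\rangle dt\Big).
\end{equation}
This is a stochastic exponential, by Parseval's identity.

Call a function of $Y$ \emph{regular} if it is a continuous function, of at most exponential growth, of finitely many values $W_{v,B}(t)$ and $U_{S,j}$.

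\begin{proposition}\label{pr:relaxed}
For each $\epsilon>0$ there are $m$, $L$ and a covariant family $a^\prec=(a_o^\prec)$ of relaxed strategies, constant on each $(t_j,t_{j+1}]$ and with regular values, such that
\[
J_k^{\rm rel}(a^\prec_{\bm k},a^\prec)\le\inf_bJ_k^{\rm rel}(b,a^\prec)+\epsilon\qquad\text{for all }k\text{ and }\prec.
\]
\end{proposition}

\begin{proof}
For predictable drifts on $\widehat\Omega$, define the cost as the limit of $J_k^N$ along $A$-valued liftings. By \eqref{eq:continuity}, it does not depend on the liftings and is uniformly continuous in $L^2(\widehat\Omega)$. By \eqref{eq:discreteNash}, $\alpha_{\bm k}$ is optimal against $(\alpha_o)$ among all $\cP^{\bm k}$-measurable drifts. Choose \eqref{eq:simple} so accurately that $\alpha^\prec_{\bm k}$ is $\epsilon/2$-optimal against $(\alpha_o^\prec)$, for all $k$ and $\prec$.

Consider drifts of the form \eqref{eq:simple}, on any grid. Expand their values, their squares and their running costs in the characters $\chi_B$, and use \eqref{eq:LLN}. The discrete densities converge to \eqref{eq:reldensity}, and the running costs converge to $\int\langle\ell(a)\rangle dt$. The densities are bounded in $L^2$, so the limit cost is given by the relaxed formula.

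By Lemma \ref{le:lotteries}, the $\alpha_o^\prec$ are relaxed strategies evaluated at $(W^\prec,U^\prec)$, and this pair has the law of $Y$. These relaxed strategies can be chosen covariantly. Let $b$ be a piecewise constant relaxed strategy for $\bm k$. Evaluate it at $(W^\prec,U^\prec)$ and $e_0^\prec$, and freeze the variables $\zeta'$. The result is a $\cP^{\bm k}$-measurable drift of the form just considered. Averaging its cost over $\zeta'$ gives the relaxed cost of $b$. So $b$ gains at most $\epsilon/2$.

Piecewise constant strategies are dense in $L^2$, so the same bound holds for all $b$. Finally, approximate the values of the strategies covariantly in $L^2$ by $A$-valued regular functions, and use \eqref{eq:continuity}.
\end{proof}

\subsection{Return to the original game.}
We now simulate the marks, channels and lotteries using the observed paths. Divide $[0,T]$ into \emph{slots} of length $\theta$, where $t_1/\theta$ is a large integer. The first slot, and the last slot before each of $t_1,\dots,t_{L-1}$, are called \emph{windows}. Their total length tends to zero with $\theta$. By \eqref{eq:continuity}, we may restrict attention to deviations $b$ that vanish on the windows, at a cost $o(1)$ uniformly in $b$.

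A fixed Borel map turns the Gaussian increment of $X_w$ over a window into a countable family of independent uniform variables. In the first window, one of them gives $w$ a uniform \emph{name} in $\{1,\dots,\lceil1/\theta\rceil\}$. The others are called \emph{seeds}, and are indexed by finite tuples of integers and sets of integers. All names are distinct with probability $1-o(1)$, and the complementary event contributes $o(1)$ to every cost. We condition on distinct names and let $\prec$ be their order. The estimates below are uniform in the names.

The following are jointly controlled lotteries in the sense of \cite{AM}.
\begin{itemize}
\item For each $w\in S$, take its seed from the window before $t_j$, indexed by the set of names of $S$. Let $U^\theta_{S,j}$ be the sum of these seeds modulo one.
\item For each $w\in S$, take its seed from the first window, indexed by the name of $v$, the set of names of $S$, and two integers $i,l$. The first binary digit of the sum modulo one is the bit $(S,i)$ of the mark $e_v^\theta(t)$ during slot $l$.
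\end{itemize}
Under $\PP$, these variables and the increments of $X$ outside the windows are mutually independent. A variable of level $S$ can be computed from $X_S$. The variables whose level is not contained in $o$ are, together with the increments outside the windows of the $X_w$ with $w\notin o$, independent of $X_o$. Indeed, each uses a separate seed from outside $o$. Define
\[
W^\theta_{v,B}(t)=\int_0^t\chi_B\big(e^\theta_v(s)\big)1_{\{s\text{ is not in a window}\}}\,dX_v(s),\qquad Y^\theta=(W^\theta,U^\theta).
\]

A player with list $o$ uses the drift $a_o^\prec(t,e^\theta_{o_0}(t))$, evaluated at $Y^\theta_o$. She uses drift zero in the windows, and also if two names on her list coincide. The construction uses only names, and $a^\prec$ is covariant. So this drift is one functional $\alpha^\theta_k(t,X_o)$ for all lists of length $k+1$, and $\alpha^\theta$ is a policy.

Fix $k$. We show that $\alpha^\theta_k$ is nearly optimal against $\alpha^\theta$ for small $\theta$.

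\medskip\noindent\textbf{Step 1: the simulated signals.}
The law of large numbers gives
\begin{equation}\label{eq:LLN2}
\int_0^t\chi_B(e^\theta_v(s))\,ds\to0\quad\text{in }L^2,\qquad B\neq\emptyset.
\end{equation}
It follows that $Y^\theta$ converges to $Y$ in finite-dimensional distributions.

Call a component \emph{hidden} if its level is not contained in $\bm k$. Given $X_{\bm k}$, the increments of the hidden channels are centered, independent over slots, and independent of the hidden lotteries. They are conditionally uncorrelated for different $v$. For channels $(v,B)$ and $(v,B')$, the conditional covariance over a slot is $\E[\chi_{B\triangle B'}(e_v^\theta)\,|\,X_{\bm k}]$, multiplied by the squared increment of $X_v$ if $v\in\bm k$ and by $\theta$ otherwise. This conditional expectation is either $0$ or $\chi_{B\triangle B'}(e_v^\theta)$. Summed up to time $t$, the covariances therefore converge in probability to $t1_{\{B=B'\}}$. The sums of fourth moments tend to zero.

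By the Lyapunov central limit theorem, the conditional finite-dimensional laws of the hidden components given $X_{\bm k}$ converge in probability to those of the hidden components of $Y$. All $W^\theta_{v,B}(t)$ are Gaussian with variance at most $T$. So regular functions of $Y^\theta$ are bounded in every $L^p$, $p<\infty$.

\medskip\noindent\textbf{Step 2: the cost of a deviation.}
Let $R_t(Y)$ be the process $R_t$ of the relaxed game for the family $a^\prec$, and let $\bar R_t=\E[R_t(Y)\,|\,Y_{\bm k}]$. Both are regular and adapted. Let $R^\theta_t$ be the process $R_t$ for $\alpha^\theta$. The stochastic integrals in $R^\theta_t$ are exactly those in $R_t(Y^\theta)$. By \eqref{eq:LLN2}, $R^\theta_t-R_t(Y^\theta)\to0$ in $L^2$. Step 1 then gives
\[
\E[R_t^\theta\,|\,X_{\bm k}]-\bar R_t(Y^\theta_{\bm k})\to0\quad\text{in }L^2.
\]
Both $\cE_t(b)$ and $\cE_t(b)R^\theta_t$ are martingales. Hence, uniformly in $b$,
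\begin{equation}\label{eq:devcost}
J_k(b,\alpha^\theta)=\E\Big[\cE(b)\Big(\bar R_Tg_k+\int_0^T\bar R_t\,\ell(b(t))\,dt\Big)\Big]+o(1),
\end{equation}
where $\bar R$ and $g_k$ are evaluated at $Y^\theta_{\bm k}$. The same formula holds exactly in the relaxed game, with $\langle\ell(b)\rangle$ in place of $\ell(b)$. Step 1 also gives
\begin{equation}\label{eq:eqcost}
J_k(\alpha^\theta_k,\alpha^\theta)\to J_k^{\rm rel}(a^\prec_{\bm k},a^\prec).
\end{equation}

\medskip\noindent\textbf{Step 3: a lower bound.}
The function $H(r,z)=\min_{a\in A}(az+r\ell(a))$ is Lipschitz. On each interval $(t_j,t_{j+1})$, starting with the last, solve the corresponding Lipschitz backward SDE in the filtration of $Y_{\bm k}$. At $t_j$, integrate out the new lotteries. This gives a constant $V$ and the identity
\begin{equation}\label{eq:BSDE}
\bar R_Tg_k+\int_0^T\big\langle H(\bar R_t,Z_t(\cdot))\big\rangle dt
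=V+\sum_{\lev(v,B)\subset\bm k}\int_0^TZ_{v,B}\,dW_{v,B}+\sum_{j=1}^{L-1}\Delta_j .
\end{equation}
Here $Z_t(e)=\sum_BZ_{0,B}(t)\chi_B(e)$, and all terms are square integrable. The variable $\Delta_j$ is known at time $t_j$, and its average over the lotteries revealed at $t_j$ is zero. Taking expectations under a relaxed strategy $b$ gives
\[
J_k^{\rm rel}(b,a^\prec)=V+E^b\int_0^T\big\langle bZ_t+\bar R_t\ell(b)-H(\bar R_t,Z_t)\big\rangle dt.
\]
The integrand is nonnegative and vanishes for a measurable minimizer. So $V=\inf_bJ_k^{\rm rel}(b,a^\prec)$.

Fix $\epsilon'>0$. Approximate the $Z_{v,B}$, and $\bar R_t$ inside the time integrals, within $\epsilon'$ in $L^2$ by adapted piecewise constant processes with bounded regular values. Approximate each $\Delta_j$ within $\epsilon'$ by a bounded regular variable with the same measurability and centering. We keep the same notation. The two sides of \eqref{eq:BSDE} are now regular, and they differ by at most $C\epsilon'$ in $L^2$. By Step 1, their values at $Y^\theta$ differ by at most $C\epsilon'+o(1)$ in $L^2$.

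Let $b\in\A_k$ vanish on the windows, and take expectations with the density $\cE(b)$. The integrals against $W^\theta_{v,B}$ with $v\ne0$ have mean zero. Those with $v=0$ contribute the mean of $\int b(t)Z_t(e_0^\theta(t))dt$. Each $\Delta_j$ has mean zero, since $b$ vanishes and the channels are constant during the window that produces its lotteries. Combining this with \eqref{eq:devcost} and the definition of $H$, we obtain
\[
J_k(b,\alpha^\theta)\ge V+\E\Big[\cE(b)\int_0^T\Big(H\big(\bar R_t,Z_t(e^\theta_0(t))\big)-\big\langle H(\bar R_t,Z_t)\big\rangle\Big)dt\Big]-C\epsilon'-o(1).
\]
The integrand is a finite combination of the $\chi_B(e_0^\theta(t))$ with $B\ne\emptyset$, with bounded piecewise constant coefficients. By \eqref{eq:LLN2}, the integral tends to zero in $L^2$. It does not depend on $b$. Since $\epsilon'$ is arbitrary,
\[
\liminf_{\theta\to0}\ \inf_bJ_k(b,\alpha^\theta)\ge V.
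\]

Together with \eqref{eq:eqcost} and Proposition \ref{pr:relaxed}, this bounds the gain from deviating by $\epsilon+o(1)$, for each $k$ and each choice of distinct names. Average over the names and sum over $k<n$. The profile $(\alpha^\theta,\dots,\alpha^\theta)$ is then an $(n\epsilon+o(1))$-Nash equilibrium. Since $n$ is fixed and $\epsilon$ is arbitrary, Theorem \ref{th:exist} is proved. \qed

\section{Asymptotic regimes}\label{se:regimes}

\subsection{The set of limits: Proof of Corollary \ref{co:limitset}.}
The laws $P^{\alpha,\gamma}$ are tight, because $\rho$ is fixed and the drifts are bounded. By Theorem \ref{th:exist}, $\cL$ is thus a decreasing intersection of nonempty compact sets.

Metrize the weak topology by a countable family of bounded continuous functions. Theorem \ref{th:limit}(3) shows that the distance from $m_n$ to $P^{\bar\alpha,\gamma}$ tends to zero in probability. By Theorem \ref{th:limit}(2), all limit points of the latter laws lie in $\cL$.

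Conversely, given $\mu\in\cL$, choose a $(1/n)$-local-field equilibrium whose law is within $1/n$ of $\mu$, and let all players on $G_n$ use its policy. The same two statements give the last claim. \qed

\subsection{Weak interactions: Proof of Theorem \ref{th:unique}.}
Let $(\alpha,\gamma)$ and $(\alpha',\gamma')$ be $\epsilon$-local-field equilibria, with $\epsilon\le1$. Let $\|\cdot\|$ be the norm of $L^2(dt\otimes\widehat P^{\alpha,\gamma})$. Constants $C$ depend only on $d,M,T$, and constants $C_\rho$ may also depend on $\rho$.

\medskip\noindent\textbf{Step 1.}
Put $\Gamma(t)=\widehat E^{\alpha,\gamma}\int_0^t|\gamma-\gamma'|^2(s,X_0,X_1)\,ds$. By \eqref{eq:consistency}, the pair $(X_0,X_1)$ is exchangeable under $\widehat P^{\alpha,\gamma}$. Given the degree, so are the neighbors. The relative entropy of $\widehat P^{\alpha,\gamma}$ with respect to $\widehat P^{\alpha',\gamma'}$ up to time $t$ is therefore at most $\frac12(\|\alpha-\alpha'\|^2+d\,\Gamma(t))$. Compare the two conditional expectations in \eqref{eq:consistency} by Pinsker's inequality, as in Lemma \ref{le:locality}. This gives
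\[
\Gamma(t)\le2\|\alpha-\alpha'\|^2+2M^2\int_0^t\big(\|\alpha-\alpha'\|^2+d\,\Gamma(s)\big)ds.
\]
Hence $\Gamma(T)\le C\|\alpha-\alpha'\|^2$.

\medskip\noindent\textbf{Step 2.}
Assume without loss of generality that $\min\ell=0$. For degree $k$, let $(Y,Z)$ solve
\[
Y_t=g_k+\int_t^T\Big(H(1,Z_0)+\sum_{j=1}^k\gamma(s,X_j,X_0)Z_j\Big)ds-\sum_{j=0}^k\int_t^TZ_j\,dX_j .
\]
Define $(Y',Z')$ in the same way from $\gamma'$. By strong convexity, the minimizer $a^*(z)$ in $H(1,z)$ is $1$-Lipschitz. The control $b_k=a^*(Z_0)$ is optimal against $\gamma$, and any control $a$ costs at least $\frac12E_k^{a,\gamma}\int|a-b_k|^2dt$ more. The same holds for $b'_k=a^*(Z'_0)$ and $\gamma'$. Using the Cauchy--Schwarz inequality to change the measure, we get
\[
\|\alpha-b\|+\|\alpha'-b'\|\le C_\rho\,\epsilon^{1/4}.
\]

Write both equations under $Q=P_k^{\alpha_k,\gamma}$. Their drivers are $C$-Lipschitz in $z$ and vanish at $z=0$. Hence $|Y'|\le\kappa$, and It\^o's formula for $(Y')^2$ gives $E^Q[\int_t^T|Z'|^2ds\,|\,X[t]]\le C\kappa^2$. Such a bound implies
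\[
E^Q\Big(\int_0^T|f|\,|Z'|\,ds\Big)^2\le C\kappa^2E^Q\int_0^T|f|^2ds
\]
for every predictable $f$, by the $L^2$ form of Fefferman's inequality \cite{DT}. The standard stability estimate \cite{BDHPS} bounds $E^Q\int|Z-Z'|^2ds$ by $C$ times the second moment of $\int\sum_j|\gamma-\gamma'|(s,X_j,X_0)|Z_j'|ds$. Averaging over $k$ with the weights $\widehat\rho$ gives $\|b-b'\|^2\le C\kappa^2\Gamma(T)$.

\medskip\noindent\textbf{Step 3.}
We have shown that $\|\alpha-\alpha'\|\le C_\rho\epsilon^{1/4}+C\kappa\|\alpha-\alpha'\|$. Choose $\kappa$ with $C\kappa\le1/2$. The degree $k=0$ is not charged by $\widehat\rho$, but $b_0=b_0'$, so Step 2 bounds $\alpha_0-\alpha_0'$ directly if $\rho(0)>0$.

After one more change of measure, we see that any sequence of $\epsilon_j$-local-field equilibria with $\epsilon_j\to0$ is Cauchy in $L^2(dt\otimes\PP)$, and that the limit does not depend on the sequence. Such a sequence exists by Theorem \ref{th:exist}. By \eqref{eq:continuity}, the identity \eqref{eq:cavity} and the optimality condition pass to the limit, and the laws converge in total variation. This proves all the claims. \qed

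\subsection{Large degrees: Proof of Proposition \ref{pr:MFG}.}
Tightness follows from the bound on the drifts. Write $K(x,y)=\cE(\gamma;x,y)$ and $\nu_y(dx)=K(x,y)\PP(dx)$. Under $Q=P_d^{0,\gamma}$, the path $X_0$ is Brownian, and given $X_0$ the neighbors are independent with law $\nu_{X_0}$.

Let $D=\cE(\alpha_d)$, so that $E^QD^2\le e^{M^2T}$. By \eqref{eq:cavity}, $K(X_0,X_j)=E^Q[D\,|\,X_0,X_j]$. Also $\bar K(X_0)=E^Q[D\,|\,X_0]$ is the density of $\mu_d$. The $d$ differences $K(X_0,X_j)-\bar K(X_0)$ are projections of $D$ onto mutually orthogonal subspaces of $L^2(Q)$, and they have equal norms. So each has squared norm at most $e^{M^2T}/d$. Since $\E[1/K(X_1,X_0)]\le e^{M^2T}$, the Cauchy--Schwarz inequality gives
\[
\int\|\nu_y-\mu_d\|_{\rm TV}\,\PP(dy)\le C/\sqrt d.
\]

Suppose $\mu_d\to\mu$ along a subsequence. Under $Q$, the empirical measure of the neighbors then converges to $\mu$ in probability. The densities $\cE(\beta_d)$ are bounded in $L^2(Q)$, so
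\[
J(\beta,\gamma)=E^{\beta,\gamma}\Big[\int_0^T\ell(\beta)\,dt+F(X_0,\mu)\Big]+o(1),
\]
uniformly in $\beta$. Project $\alpha_d$ onto the filtration of $X_0$. This preserves the law $\mu_d$ and, by Jensen's inequality, does not increase the running cost. Thus $\mu_d$ is the law of an $o(1)$-optimal state for the control problem with cost $F(\cdot,\mu)$. The set $\{\cE(a):a\in\A_0\}$ is convex and weakly compact in $L^2(\PP)$. On it, that cost is convex and norm-continuous, hence weakly lower semicontinuous. So $\mu$ is a mean field equilibrium.

Conversely, let $a\in\A_0$ be the control of a mean field equilibrium. Put $\alpha_d(t,x)=a(t,x_0)$ and $\gamma(t,x,y)=a(t,x)$. Then \eqref{eq:consistency} holds, and the law of large numbers shows that $\alpha_d$ is $o(1)$-optimal. \qed

\end{document}
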